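# A short proof of the local minimax bounds for closeness testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam-Weil, Carpentier and Sriperumbudur gave upper and lower bounds on the local minimax separation distance for testing whether two discrete distributions are equal. We give a short, self-contained proof of both bounds by conditioning on the pooled counts of the two samples. The proof removes the logarithmic factors from the upper bound, improves the exponent $2+v$ in the lower bound to $2$, and works for every sample size. We also show that the original lower bound needs a correction for distributions close to a point mass, and we prove it with the best possible correction factor.

## 1. The problem and previous work

We observe $k$ independent draws from each of two unknown distributions $p,q$ on $\{1,\dots,d\}$. For a distribution $\pi$, let $S_\pi(j)=\{i:2^{-j}\le\pi_i<2^{-j+1}\}$. Let $\mathbf P_\pi$ be the set of distributions $q$ such that

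$$\tfrac12|S_\pi(j)|\le\sum_{l=j-1}^{j+1}|S_q(l)|\le\tfrac32\sum_{l=j-2}^{j+2}|S_\pi(l)|\qquad\text{for all }j\in\mathbb Z.\tag{1}$$

The problem posed in [LCS] is to test

$$H_0:\ p=q\in\mathbf P_\pi\qquad\text{against}\qquad H_1:\ q\in\mathbf P_\pi,\ \ \|p-q\|_1\ge\rho .$$

Fix $\gamma\in(0,1)$. The *local minimax separation distance* $\rho^*$ is the infimum of those $\rho$ for which some test has worst-case type I and type II errors summing to at most $\gamma$. As in [LCS], tests may be randomized. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on $\gamma$.

**The rate.** Let $\lambda_1\ge\lambda_2\ge\cdots$ be the numbers $k\pi_i$ in decreasing order, padded with zeros. Let $J=\min\{j:\lambda_j\le1\}$, and put

$$T_\pi(I)=\sum_{i\ge I}\lambda_i,\qquad B_u(\pi)=1\vee\sum_i\lambda_i^2e^{-u\lambda_i},$$

$$A(\pi)=\sum_{i\le J}\lambda_i^{2/3},\qquad \Phi(\pi)=\sum_i\min(\lambda_i^2,\lambda_i^{2/3}),$$

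$$F_u(\pi)=\min_{I\ge J}\Big[\sqrt I\,B_u(\pi)^{1/4}\vee T_\pi(I)\Big],\qquad R_u(\pi)=F_u(\pi)\vee A(\pi)^{3/4}\vee\sqrt k .$$

Then $R_u(\pi)/k$ is the rate in Equation (4) of [LCS]. Let $R_u^{\log}$ be the same expression with $B_u^{1/4}$ replaced by $B_u^{1/4}\vee\log k$. We use the same notation with $q$ in place of $\pi$.

**Previous results.** Closeness testing was studied by Batu et al. [BFRSW], and its worst-case rate was found by Chan, Diakonikolas, Valiant and Valiant [CDVV]. The local rate for the one-sample problem is due to Valiant and Valiant [VV]; see also [BW]. Diakonikolas and Kane [DK] gave a closeness test whose guarantee adapts to $q$. The main result of [LCS] consists of three statements, numbered here as in the arXiv version.

- **Theorem 8.** For large $k$, a test that does not use $\pi$ succeeds once $k\|p-q\|_1$ exceeds a constant times
$$\min_{I\ge J}\Big[\sqrt I\,\big(\log k\vee B_1(q)^{1/4}\big)\vee T_q(I)\Big]\vee\Phi(q)^{3/4}\vee\sqrt{k\log k}.$$
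- **Corollary 9.** $k\rho^*\lesssim R_{1/2}^{\log}(\pi)\vee\sqrt{k\log k}$.
- **Theorem 10.** $k\rho^*\ge c_{\gamma,v}R_{2+v}(\pi)$ for $v>0$ and $k\ge2^8$.

We know of no proof of these bounds other than the original one.

## 2. Results

**Theorem 1.** For every $k\ge1$ there is a test, depending only on $k$ and $\gamma$, with the following properties. Its type I error is at most $\gamma/2$ whenever $p=q$. Its type II error is at most $\gamma/2$ whenever, for some integer $I\ge1$ and some real $\ell\ge1$,

$$k\|p-q\|_1\ge C_\gamma\Big[\sqrt I\,\big(\ell\vee B_{2-1/\ell}(q)^{1/4}\big)\vee T_q(I)\vee\Phi(q)^{3/4}\Big].\tag{2}$$

**Theorem 2.** For all $d\ge2$, $k\ge1$ and $\pi$,

$$\sqrt{1-\pi_{\max}}\;R_2(\pi)\ \lesssim\ k\rho^*\ \lesssim\ R_{1/2}(\pi).$$

More precisely, with $A_-=\sum_{2\le i<J}\lambda_i^{2/3}$,

$$k\rho^*\gtrsim F_2(\pi)\vee A_-^{3/4}\vee\sqrt{k(1-\pi_{\max})}.\tag{3}$$

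The test of Theorem 1, which does not use $\pi$, has separation distance $\lesssim R_{1/2}^{\log}(\pi)/k$.

Taking $\ell=1$ in Theorem 1 gives Theorem 8 of [LCS] without its logarithms. Theorem 2 gives Corollary 9, including its attainment by a test that does not use $\pi$.

Since $R_2\ge R_{2+v}$, Theorem 2 also gives Theorem 10 whenever $\pi_{\max}$ is bounded away from $1$. **Without such a restriction, Theorem 10 is false as stated.** Section 7 shows this, and shows that the factor $\sqrt{1-\pi_{\max}}$ cannot be improved.

As in [LCS], the two sides use different values of $u$, and we do not claim that $R_2$ and $R_{1/2}$ always have the same order. The ratio $4$ between the exponents enters only through the width of the class (1).

**What is simpler.** The upper bound in [LCS] splits each sample into three parts. It then combines a coordinatewise pre-test with three further tests, two of which need estimated thresholds. We use one self-normalized statistic with two choices of weights. There is no splitting or pre-test, and the tail needs no test of its own.

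The lower bound in [LCS] imports the one-sample lower bound and adds two further priors. These require concentration of level sets, a perturbation defined by cases, and a divergence computation split by degree. We use one family of priors and one total variation bound, and we import no testing result. Every draw from our priors lies in the relevant hypothesis.

**Borrowed ideas.** The summands $U_i$ below are those of [CDVV]; see also [ADJOPS]. The $2/3$-weighting and the perturbation sizes for large coordinates come from [VV]. Random signs and the second moment method are standard [IS, Pa]. Hiding small coordinates among larger ones goes back to [BFRSW, Va] and is central to [LCS]. Maclaurin-type inequalities were applied to permutation mixtures by Han and Niles-Weed [HN].

## 3. Tools

Besides standard moment inequalities, data processing, and the bound $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, we use two classical inequalities [HLP, Chapter II].

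- **Maclaurin's inequality.** If $x_1,\dots,x_n\ge0$ have mean $\bar x$, then the average of $\prod_{i\in S}x_i$ over all $r$-element sets $S$ is at most $\bar x^{\,r}$.
- **Chebyshev's sum inequality.** If $\omega_i\ge0$, $(y_i)$ is nondecreasing and $(z_i)$ is nonincreasing, then $(\sum\omega_iy_iz_i)(\sum\omega_i)\le(\sum\omega_iy_i)(\sum\omega_iz_i)$.

We also put

$$\kappa=\inf_{k\ge1}\ \min\big\{\mathbb P(\mathrm{Poi}(k)\le k),\ \mathbb P(\mathrm{Poi}(k)\ge k)\big\}^2 .$$

Both probabilities are positive and tend to $1/2$, so $\kappa>0$.

## 4. Proof of Theorem 1

We work in the Poisson model, where the counts $X_i\sim\mathrm{Poi}(kp_i)$ and $Y_i\sim\mathrm{Poi}(kq_i)$ are all independent. To return to fixed samples, draw two independent $\mathrm{Poi}(k)$ sample sizes conditioned to be at most $k$, and use that many observations. This is the Poisson model conditioned on an event of probability at least $\kappa$. It therefore suffices to make both errors at most $12/t$ in the Poisson model, where $t=24/(\kappa\gamma)$.

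Put

$$b_i=kq_i,\qquad s_i=k(p_i+q_i),\qquad\Delta_i=k(q_i-p_i),\qquad\delta_i=\Delta_i/s_i,$$

ignoring coordinates with $s_i=0$. Note that $s_i=2b_i-\Delta_i$ and $|\delta_i|\le1$. The test will not depend on the labels, so assume $b_1\ge b_2\ge\cdots$.

### The test

Let $N_i=X_i+Y_i$ and $K_i=(N_i-1)_+$. Let $U_i=(X_i-Y_i)^2/N_i-1$, with $U_i=0$ if $N_i=0$. For weights $w_i\ge0$ that depend only on $N=(N_i)$, define

$$Z_w=\frac{\sum_iw_iU_i}{\|w\|},\qquad M_w=\frac{\sum_iw_iK_i\delta_i^2}{\|w\|}.$$

The norm is Euclidean, and both quantities are $0$ if $w=0$.

> **Reject if $Z_w>t$ for $w_i=K_i^{1/3}$ or for $w_i=\mathbf 1\{N_i=2\}$.**

**Lemma 3.** Given $N$, the statistic $Z_w$ has mean $M_w$ and variance at most $2+4M_w$.

*Proof.* Given $N$, the coordinates are independent. If $N_i=m\ge1$, then $Y_i-X_i$ is a sum of $m$ independent signs $\zeta_j$ of mean $\delta_i$, and $U_i=\frac2m\sum_{j<l}\zeta_j\zeta_l$. So $U_i$ has mean $K_i\delta_i^2$ and variance

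$$\frac4{m^2}\Big[\binom m2(1-\delta_i^4)+m(m-1)(m-2)(\delta_i^2-\delta_i^4)\Big]\le2+4K_i\delta_i^2 .$$

Sum over $i$ and use $w_i\le\|w\|$. ∎

By Chebyshev's inequality, the type I error is at most $4/t^2$. If $M_w\ge2t$, the conditional probability that $Z_w\le t$ is at most $4(2+4M_w)/M_w^2\le10/t$. It remains to show that, under (2), one of the two weights satisfies

$$\mathbb P(M_w<2t)\le2/t.\tag{4}$$

### Power

Let $r\ge1$ be the bracket in (2). Since $p$ and $q$ have equal mass,

$$L:=\sum_i(\Delta_i)_+=\tfrac12\sum_i|\Delta_i|=\tfrac k2\|p-q\|_1\ge Cr,$$

where $C=C_\gamma/2$ will be large in terms of $t$. We have $(\Delta_i)_+\le b_i$, so the indices $i\ge I$ contribute at most $T_q(I)\le L/3$ to $L$. Hence the sum of the $\Delta_i$ is at least $L/3$ over one of the sets

$$G=\{i:\Delta_i>0,\ b_i>1\},\qquad G'=\{i<I:\Delta_i>0,\ b_i\le1\}.$$

**Case 1: the set is $G$.** Take $w_i=K_i^{1/3}$ and $\Lambda=\sum_{i\in G}\delta_iK_i$. By Cauchy–Schwarz,

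$$\Lambda^2\le\Big(\sum_iK_i^{4/3}\delta_i^2\Big)\Big(\sum_iK_i^{2/3}\Big)=M_w\|w\|^3 .$$

On $G$ we have $s_i>1$, so $\mathbb EK_i=s_i-1+e^{-s_i}\ge s_i/e$. Also $\operatorname{Var}K_i\le s_i$, because $K_i$ is a 1-Lipschitz function of $N_i$. Thus $\mathbb E\Lambda\ge L/9$ and $\operatorname{Var}\Lambda\le\sum_G\Delta_i\le L$.

Let $f(s)=\mathbb E(\mathrm{Poi}(s)-1)_+^{2/3}$. Then $f(s)\le s^{2/3}$ by Jensen's inequality, and $f(s)\le s^2$ because $(m-1)_+^{2/3}\le m(m-1)$. The map $m\mapsto(m-1)_+^{2/3}$ is 1-Lipschitz on the integers, so additivity of Poisson variables shows that $f$ is 1-Lipschitz. Therefore

$$\mathbb E\|w\|^2=\sum_if(s_i)\le\sum_i\big(f(2b_i)+|\Delta_i|\big)\le4\Phi(q)+2L\le6C^{-1/3}L^{4/3}.$$

By Chebyshev's and Markov's inequalities, outside an event of probability at most $324/C+1/t$ we have $\Lambda\ge L/18$ and $\|w\|^2\le6tC^{-1/3}L^{4/3}$. These give $M_w\ge\sqrt C/(324(6t)^{3/2})$, which proves (4) for large $C$.

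**Case 2: the set is $G'$.** Take $w_i=\mathbf 1\{N_i=2\}$ and $\Lambda=\sum_iw_i\delta_i^2=M_w\|w\|$. Write $B=B_{2-1/\ell}(q)$ and $H=C^2/(18e^2)\ge1$. On $G'$ we have $s_i\le2$, so Cauchy–Schwarz gives

$$\bar\Lambda:=\mathbb E\Lambda=\tfrac12\sum_i\Delta_i^2e^{-s_i}\ge\frac{L^2}{18e^2I}\ge H\big(\ell^2\vee\sqrt B\big).\tag{5}$$

The summands of $\Lambda$ are independent and lie in $[0,1]$, so $\operatorname{Var}\Lambda\le\bar\Lambda$.

If $|\Delta_i|\le b_i/\ell$, then $(2-1/\ell)b_i\le s_i\le3b_i$. Otherwise $s_i\le3\ell|\Delta_i|$. Hence

$$\mathbb E\|w\|^2=\tfrac12\sum_is_i^2e^{-s_i}\le\tfrac92B+9\ell^2\bar\Lambda\le14\bar\Lambda^2/H .$$

Outside an event of probability at most $4/H+1/t$, we have $\Lambda\ge\bar\Lambda/2$ and $\|w\|^2\le14t\bar\Lambda^2/H$. These give $M_w\ge\sqrt{H/(56t)}$, which proves (4) for large $C$. ∎

## 5. The upper bounds in Theorem 2

Let $q\in\mathbf P_\pi$, with $q$ and $\pi$ both sorted. By (1),

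$$|S_q(j)|\le2\sum_{l=j-1}^{j+3}|S_\pi(l)|.$$

So we can map each $S_q(j)$ into these five levels of $\pi$, at most two-to-one. Together these maps form a map $\psi$ on the support of $q$ that is at most ten-to-one and satisfies $\lambda_{\psi(i)}/4\le b_i\le16\lambda_{\psi(i)}$. Fewer than $10I$ indices have $\psi(i)<I$. It follows that

$$B_2(q)\lesssim B_{1/2}(\pi),\qquad\Phi(q)\lesssim\Phi(\pi),\qquad T_q(10I)\lesssim T_\pi(I).\tag{6}$$

Taking $I$ to be the minimizer in $F_{1/2}(\pi)$ and using $\min(x,y)\le x^{2/3}y^{1/3}$, we also get

$$\Phi(\pi)\le A(\pi)+\min\big(I,\,2B_{1/2}(\pi)\big)+T_\pi(I)\lesssim R_{1/2}(\pi)^{4/3}.\tag{7}$$

**Without using $\pi$.** Take $\ell=1\vee\log k$. For $b_i\le2\ell$ we have $e^{b_i/\ell}\le e^2$. For $b_i>2\ell$ we have $b_i^2e^{-b_i}\le b_ie^{-b_i/2}\le b_i/k$, and these terms sum to at most $1$. Hence $B_{2-1/\ell}(q)\le(e^2+1)B_2(q)$. By (6) and (7), the bracket in (2) is $\lesssim R_{1/2}^{\log}(\pi)$ for a suitable $I$.

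**Using $\pi$.** By (6), we can choose $\bar B\lesssim B_{1/2}(\pi)$ with $\bar B\ge2B_2(q)$ for all $q\in\mathbf P_\pi$. Let the test also reject when more than $t\bar B$ indices have $N_i=2$. Under $H_0$ the expected number of such indices is at most $\bar B$, so the type I error grows by at most $1/t$.

The proof of Theorem 1 now works with $\bar B^{1/4}$ in place of $\ell\vee B_{2-1/\ell}(q)^{1/4}$. Case 1 is unchanged. In Case 2, (5) becomes $\bar\Lambda\ge H\sqrt{\bar B}$. On the event $\Lambda\ge\bar\Lambda/2$, either the new rule rejects, or $\|w\|^2\le t\bar B$ and so $M_w\ge H/(2\sqrt t)\ge2t$. With (6) and (7), this gives $k\rho^*\lesssim R_{1/2}(\pi)$. ∎

## 6. The lower bound in Theorem 2

Sort $\pi$, so that $\lambda_i=k\pi_i$. Write $B=B_2(\pi)$, $T=T_\pi$ and $F=F_2(\pi)$.

### The prior

Fix $\varepsilon\in[0,\frac13]^d$. For even $i$, let $\xi_i=\pm\varepsilon_i$ with independent fair signs. For odd $i$, let $\xi_i=0$. Given $\xi$, draw independent counts

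$$X_i\sim\mathrm{Poi}\big(\lambda_i(1+\xi_i)\big),\qquad Y_i\sim\mathrm{Poi}\big(\lambda_i(1-\xi_i)\big).$$

Then shuffle the $d$ pairs $(X_i,Y_i)$ uniformly at random. Call the resulting law $Q_\varepsilon$.

**Lemma 4.** If $\mathrm{TV}(Q_\varepsilon,Q_0)<\kappa(1-\gamma)/2$, then $k\rho^*\ge2\sum_{i\text{ even}}\lambda_i\varepsilon_i$.

*Proof.* Let $z=\sum_i\pi_i\xi_i$. Condition on $\xi$, the shuffle, and the two totals $\sum X_i$ and $\sum Y_i$. The counts are then those of independent samples from a common relabelling of

$$p_i=\pi_i\frac{1+\xi_i}{1+z},\qquad q_i=\pi_i\frac{1-\xi_i}{1-z}.$$

Since $\pi_i/2\le q_i\le2\pi_i$, each coordinate moves by at most one dyadic level. So $q\in\mathbf P_\pi$. The odd indices carry at least as much $\pi$-mass as the even ones, so

$$\begin{aligned}\|p-q\|_1&=\frac2{1-z^2}\sum_i\pi_i|\xi_i-z|\\&\ge2\sum_{i\text{ even}}\pi_i(\varepsilon_i-|z|)+2|z|\sum_{i\text{ odd}}\pi_i\ \ge\ 2\sum_{i\text{ even}}\pi_i\varepsilon_i=:\rho .\end{aligned}$$

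Suppose a test has worst-case errors $\alpha,\beta$ at separation $\rho$. Let $\mathcal E$ be the event that both totals are at least $k$. On $\mathcal E$, run the test on $k$ observations drawn without replacement from each sample. Then

$$Q_0(\mathcal E,\text{ reject})\le\alpha\,Q_0(\mathcal E),\qquad Q_\varepsilon(\mathcal E,\text{ reject})\ge(1-\beta)\,Q_\varepsilon(\mathcal E).$$

Hence $(1-\alpha-\beta)Q_0(\mathcal E)\le2\,\mathrm{TV}(Q_\varepsilon,Q_0)$. Since $Q_0(\mathcal E)\ge\kappa$, we get $\alpha+\beta>\gamma$. ∎

### The total variation bound

Before the shuffle, the pooled counts $N_i=X_i+Y_i$ are independent $\mathrm{Poi}(2\lambda_i)$ variables, **whatever the value of $\xi$**. Define the classes $V_m=\{i:N_i=m\}$ and the polynomials

$$g_m(y)=\frac{(1+y)^m+(1-y)^m}2-1=\sum_{j\ge1}\binom m{2j}y^{2j}.$$

Put

$$x_i=\sqrt{g_{N_i}(\varepsilon_i^2)},\qquad W=\sum_{m:\,V_m\ne\emptyset}\frac1{|V_m|}\Big(\sum_{i\in V_m}x_i\Big)^2 .$$

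**Lemma 5.** $\mathrm{TV}(Q_\varepsilon,Q_0)\le\mathbb E\sqrt W$.

*Proof.* Before the full shuffle, apply a permutation $\tau$ chosen uniformly among those that preserve every class $V_m$. This changes neither $Q_\varepsilon$ nor $Q_0$. By data processing, we may then omit the full shuffle. Since $N$ has the same law in both experiments, it suffices to bound the conditional total variation distance given $N$ by $\sqrt W$.

Fix $N$. In the null experiment, the $X_i$ are independent $\mathrm{Bin}(N_i,\frac12)$. In the other experiment, given $\xi$ and $\tau$, they are independent $\mathrm{Bin}(N_i,\frac12(1+\xi_{\tau(i)}))$.

With respect to $\mathrm{Bin}(m,\frac12)$, the likelihood ratios of $\mathrm{Bin}(m,\frac{1+y}2)$ and $\mathrm{Bin}(m,\frac{1+y'}2)$ have inner product $(1+yy')^m$. So, with $(\xi',\tau')$ an independent copy of $(\xi,\tau)$, the conditional $\chi^2$-divergence satisfies

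$$\begin{aligned}1+\chi^2&=\mathbb E\prod_i\big(1+\xi_{\tau(i)}\xi'_{\tau'(i)}\big)^{N_i}\\&\le\mathbb E_\tau\prod_i\big(1+g_{N_i}(\varepsilon_i\varepsilon_{\tau(i)})\big)\ \le\ \mathbb E_\tau\prod_i\big(1+x_ix_{\tau(i)}\big).\end{aligned}$$

For the first inequality, reindex the product, note that $\tau'\tau^{-1}$ has the law of $\tau$, and average over the signs using $|\xi_i|\le\varepsilon_i$. The second is Cauchy–Schwarz applied to the sum defining $g_m$.

The last expectation factors over the classes. On a class $V$ where the $x_i$ have mean $\bar x$, Maclaurin's inequality gives

$$\mathbb E_\tau\prod_{i\in V}(1+x_ix_{\tau(i)})\le\sum_{S\subseteq V}\bar x^{|S|}\prod_{i\in S}x_i=\prod_{i\in V}(1+\bar xx_i)\le e^{|V|\bar x^2}.$$

Thus $1+\chi^2\le e^W$, and the conditional distance is at most $\min\big(1,\frac12\sqrt{e^W-1}\big)\le\sqrt W$. ∎

Fix $\eta\in(0,\frac13]$, depending only on $\gamma$, such that

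$$4\eta^2\sum_{m\ge2}\frac{2^m}{\sqrt{m!}}<\frac{\kappa(1-\gamma)}2.\tag{8}$$

We apply Lemmas 4 and 5 with two choices of $\varepsilon$. In both, $\lambda_i\varepsilon_i$ vanishes before some even index and is nonincreasing from that index on. Consequently $2\sum_{i\text{ even}}\lambda_i\varepsilon_i\ge\sum_i\lambda_i\varepsilon_i$.

### Large coordinates

We claim that

$$k\rho^*\gtrsim1\vee A_-^{3/4}.\tag{9}$$

For the term $1$, take $q=\pi$ and $p=(1-a)\pi+ae_d$, where $e_d$ is the point mass at $d$ and $a=(1-\gamma)/(2k)$. Since $\pi_d\le\frac12$, we have $\|p-q\|_1\ge a$. The law of the data is within total variation $ka<1-\gamma$ of its law under $p=q=\pi$. So $\rho^*\ge a$.

If $A_->0$, then $A_-\ge1$. Take $\varepsilon_i=\eta\lambda_i^{-1/3}A_-^{-1/4}$ for $2\le i<J$, and $\varepsilon_i=0$ otherwise. Then

$$\varepsilon_i\le\eta,\qquad\sum_i\lambda_i\varepsilon_i=\eta A_-^{3/4},\qquad\sum_i(\lambda_i\varepsilon_i^2)^2=\eta^4.$$

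By Cauchy–Schwarz and the identity $\mathbb E(1+y)^{N_i}=e^{2\lambda_iy}$,

$$\mathbb EW\le\sum_i\mathbb Ex_i^2=\sum_i\big(\cosh(2\lambda_i\varepsilon_i^2)-1\big)\le4\eta^4 .$$

So $\mathbb E\sqrt W\le2\eta^2$, and (9) follows from (8) and the two lemmas.

### Small coordinates

We claim that, for every integer $I\ge4J$,

$$k\rho^*\ge\eta r,\qquad\text{where }r=\min\big(\sqrt I\,B^{1/4},\ T(I)\big).\tag{10}$$

Assume $r>0$, so that $\lambda_I>0$. Let $h=\sum_{i\ge2J}\min(\lambda_i,\lambda_I)$, and note that $h\ge T(I)$ and $h\ge I\lambda_I/2$. Take

$$\varepsilon_i=\frac{\eta r}h\,\min\Big(1,\frac{\lambda_I}{\lambda_i}\Big)\,\mathbf 1\{i\ge2J\},$$

with $\lambda_I/0=\infty$. This sequence is nondecreasing, is at most $\eta$, and vanishes where $\lambda_i>1$. The numbers $\lambda_i\varepsilon_i$ sum to $\eta r$ and are each at most $2\eta r/I$. Hence

$$D:=\sum_i\lambda_i^2\varepsilon_i^2\le2\eta^2r^2/I\le2\eta^2\sqrt B .$$

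For $m\ge2$, let $\mu_m=\sum_i\mathbb P(N_i=m)$ and $\nu_m=\sum_i\varepsilon_i^2\,\mathbb P(N_i=m)$. Given $N_i=m$, the variable $|V_m|-1$ is a sum of independent Bernoulli variables, and its mean $\mu$ is at least $\mu_m-1$. Therefore

$$\mathbb E\Big[\frac1{|V_m|}\,\Big|\,N_i=m\Big]=\int_0^1\mathbb E\big[y^{|V_m|-1}\mid N_i=m\big]\,dy\le\int_0^1e^{-\mu(1-y)}\,dy\le\frac2{1\vee\mu_m}.$$

We have $x_i=0$ if $N_i\le1$, and $x_i\le2^{m/2}\varepsilon_i^2$ on $V_m$. Subadditivity of the square root and Jensen's inequality now give

$$\mathbb E\sqrt W\le\sum_{m\ge2}2^{m/2}\,\nu_m\sqrt{\frac2{1\vee\mu_m}}.\tag{11}$$

Write $\mathbb P(N_i=m)=\frac{2^m}{m!}\,\omega_i\lambda_i^{m-2}$, where $\omega_i=\lambda_i^2e^{-2\lambda_i}$. Since $\lambda_i\le1$ wherever $\varepsilon_i\ne0$,

$$\nu_m\le\frac{2^m}{m!}D\le2D.$$

Since $\varepsilon_i^2$ is nondecreasing and $\lambda_i^{m-2}$ is nonincreasing, Chebyshev's sum inequality gives

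$$\nu_m\sum_i\omega_i\le\mu_m\sum_i\omega_i\varepsilon_i^2\le\mu_mD .$$

As $B=1\vee\sum_i\omega_i$, the last two displays imply $\nu_m/(1\vee\mu_m)\le2D/B$. Multiplying this by $\nu_m\le2^mD/m!$ and substituting in (11), we get

$$\mathbb E\sqrt W\le\frac{2D}{\sqrt B}\sum_{m\ge2}\frac{2^m}{\sqrt{m!}}\le4\eta^2\sum_{m\ge2}\frac{2^m}{\sqrt{m!}} .$$

Now (8) and the two lemmas give (10).

### Conclusion

Let $I$ be the least integer with $I\ge4J$ and $T(I)\le\sqrt I\,B^{1/4}$. Then $F\le\sqrt I\,B^{1/4}$.

- If $I>4J$, then (10) at $I-1$ gives $k\rho^*\ge\eta\sqrt{I-1}\,B^{1/4}\gtrsim F$.
- If $I=4J$, then $\lambda^2e^{-2\lambda}\le\min(1,\lambda)$ gives $B\le I+T(I)\le I+(I+B)/2$, so $B\le3I$. Since $J\le2+A_-$, (9) gives $F\lesssim J^{3/4}\lesssim k\rho^*$.

Thus $k\rho^*\gtrsim F\vee A_-^{3/4}$. If $I_0$ is the minimizer in $F$, then

$$k(1-\pi_{\max})\le\sum_{2\le i<J}\lambda_i+I_0+T(I_0)\le A_-^{3/2}+2F^2 ,$$

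which proves (3).

Finally, $A(\pi)\le k^{2/3}+A_-+1$, so $R_2(\pi)\lesssim F\vee A_-^{3/4}\vee\sqrt k$. Hence (3) implies $k\rho^*\gtrsim\sqrt{1-\pi_{\max}}\,R_2(\pi)$. ∎

## 7. The factor $\sqrt{1-\pi_{\max}}$ is necessary

Let $d=2$ and $\pi=(1-\theta,\theta)$, with $1/k\le\theta\le\frac12$. By the left inequality in (1), every $q\in\mathbf P_\pi$ has an entry at most $4\theta$. So $q_1q_2\le4\theta$, and every $p$ satisfies $p_1p_2\le4\theta+|p_1-q_1|$.

Let $X_1,Y_1$ count the symbol $1$ in the two samples of size $k$. Then $X_1-Y_1$ has mean $\mu=k(p_1-q_1)$ and variance at most $8k\theta+|\mu|$. Reject when $|X_1-Y_1|>t\sqrt{k\theta}$.

By Chebyshev's inequality, the type I error is at most $8/t^2$. When $|\mu|\ge2t\sqrt{k\theta}$, the type II error is at most $8/t^2+2/t$. Since $k\|p-q\|_1=2|\mu|$, taking $t$ large in terms of $\gamma$ gives

$$k\rho^*\lesssim\sqrt{k\theta}\le\sqrt{1-\pi_{\max}}\;R_u(\pi)\qquad\text{for every }u>0 .$$

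So the factor in Theorem 2 is sharp on this family. For $\theta=1/k$ we get $\rho^*\lesssim1/k$, whereas Theorem 10 of [LCS], as stated, would give $\rho^*\ge c_{\gamma,v}/\sqrt k$.

## References

- [ADJOPS] J. Acharya, H. Das, A. Jafarpour, A. Orlitsky, S. Pan, A. Suresh. Competitive classification and closeness testing. *COLT*, 2012.
- [BFRSW] T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith, P. White. Testing that distributions are close. *FOCS*, 2000. Full version: arXiv:1009.5397.
- [BW] S. Balakrishnan, L. Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.* 47 (2019), 1893–1927.
- [CDVV] S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. *SODA*, 2014.
- [DK] I. Diakonikolas, D. M. Kane. A new approach for testing properties of discrete distributions. *FOCS*, 2016.
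- [HLP] G. H. Hardy, J. E. Littlewood, G. Pólya. *Inequalities*, 2nd ed. Cambridge University Press, 1952.
- [HN] Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
- [IS] Yu. I. Ingster, I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.
- [LCS] J. Lam-Weil, A. Carpentier, B. K. Sriperumbudur. Local minimax rates for closeness testing of discrete distributions. *Bernoulli* 28 (2022), 1179–1197. arXiv:1902.01219.
- [Pa] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inform. Theory* 54 (2008), 4750–4755.
- [Va] P. Valiant. Testing symmetric properties of distributions. *SIAM J. Comput.* 40 (2011), 1927–1968.
- [VV] G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.* 46 (2017), 429–455.
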